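\documentclass[12pt,tightenlines,eqsecnum,aps,amsmath,amssymb,nofootinbib,prd]{revtex4}
\usepackage{mathrsfs}
\def\e{{\bf e}}
\def\k{{\bf k}}
\def\n{{\bf n}}
\def\E{{\bf E}}
\def\F{{\bf F}}
\def\J{{\bf J}}
\def\V{{\bf V}}
\def\X{{\bf X}}
\def\Om{\boldsymbol{\Omega}}
\def\cH{{\cal H}}
\def\cA{{\cal A}}

\begin{document}

\title{Axisymmetric gravity in real connection variables:\\
an Abelian Hamiltonian constraint and its off-shell quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The loop quantization of axisymmetric gravity due to Gambini, Mato and Pullin
is free of anomalies on diffeomorphism invariant states. We construct one whose
constraint algebra holds off shell. Using the norm and twist of the Killing
field as reference scalars, we replace the vacuum Lorentzian Hamiltonian
constraint by an equivalent one that commutes with itself. The replacement is
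regular on the exterior of every rotating Kerr black hole, away from the axis.
The new constraint becomes a family of commuting self-adjoint operators, and the
gauge group is represented unitarily. We find all solutions of the quantum
constraints. They include rotating states, whose angular momentum is an integer
multiple of $\hbar$.
\end{abstract}
\maketitle

\section{Introduction}

General relativity with an axial Killing field was written in real
Ashtekar--Barbero variables in \cite{gmop}. Gambini, Mato and Pullin \cite{gmp}
then implemented Thiemann's Hamiltonian \cite{qsd} in the model and showed that
diffeomorphism invariant states annihilate its commutators. This is an on-shell
statement. Operators of this type also commute on states that are not invariant
\cite{lm}, whereas the classical bracket does not vanish off shell.
Self-adjointness was not addressed in \cite{gmp}, and the solutions were left
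for later work.

Off-shell closure is known in other settings. Varadarajan \cite{varadarajan}
obtained it, with structure functions, for the full Euclidean theory on a space
of distributions. Gambini and Pullin \cite{gp} made the constraint of spherical
vacuum gravity Abelian and quantized the resulting Lie algebra, and the same has
been done for locally rotationally symmetric Gowdy models \cite{gowdy}. For
polarized Gowdy models a classical Abelianization exists, but no consistent
holonomy modification of it was found \cite{bb}. A matter clock also gives
Abelian constraints \cite{bk,dgkl}. The commuting vacuum combinations found in
\cite{bk} are degenerate or non-differentiable on the constraint surface. None
of these loop quantizations covers vacuum Lorentzian gravity with local degrees
of freedom.

Here we treat that case with a single Killing field. We obtain three results.
\begin{enumerate}
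\item Where the norm and twist of the Killing field have independent gradients,
the Hamiltonian constraint is equivalent to a local density $\cH$ with
$\{\cH(N),\cH(M)\}=0$ identically. The condition holds outside the horizon and
off the axis for Kerr with $0<|a|\le M$.
\item On a Hilbert space of labeled spin networks (the regular ones of section
5) there are self-adjoint operators $\hat\cH(N)$ that commute with each other
and are covariant under diffeomorphisms. Neither the Hamiltonian constraint nor
the diffeomorphism constraint of the orbit space is imposed on these states. The
Immirzi parameter is any nonzero real number.
\item The solutions of all the constraints are in one to one correspondence with
explicit free data. They exist for each angular momentum in $\hbar\mathbb Z$.
\end{enumerate}

Several ingredients are borrowed. Dittrich \cite{dittrich} showed that, given
spatial reference scalars, dividing the Hamiltonian constraint by the volume
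element leads to Abelian diffeomorphism invariant constraints. We combine her
mechanism with the standard device of eliminating the momenta of the reference
fields \cite{ht,bk}. The new point at the classical level is that axisymmetric
vacuum gravity contains suitable scalars, so that no matter is needed. Ernst
potentials were used as coordinates for stationary metrics in \cite{perjes}. In
the quantum theory we use Thiemann's arcs and his treatment of the extrinsic
curvature \cite{qsd}, and a version of the vertex Hilbert space of Lewandowski
and Sahlmann \cite{ls,ym}. Self-adjointness was left open in \cite{ls}, and was
shown for a two-valent vertex in a model with a scalar clock in \cite{zlm}.

Section 2 recalls the classical theory, section 3 makes the constraint Abelian,
and section 4 passes to connection variables. Sections 5 and 6 contain the
kinematics and the diffeomorphism constraint. The Hamiltonian operator is built
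in section 7 and its algebra is derived in section 8. Section 9 gives the
solutions, and section 10 discusses the scope of the results.

\section{Summary of the classical theory}

Modulo the Gauss law, the phase space of \cite{gmop,gmp} is that of axisymmetric
ADM data. We use its Kaluza--Klein form \cite{moncrief}, in which
\begin{equation}
ds^2=\lambda^{-1}g_{\mu\nu}dx^\mu dx^\nu+\lambda\,(d\phi+{\cal B}_\mu dx^\mu)^2 .
\end{equation}
The spatial orbit space $\Sigma$ is taken to be a disc bounded by two segments
of the axis, an inner boundary and an outer boundary. Lapses and shifts have
compact support in its interior. The canonical pairs are the two-metric and its
momentum $(q_{ab},p^{ab})$, together with $(\lambda,\pi_\lambda)$ and
$({\cal B}_a,\pi^a)$. Each has bracket $8G$ times a delta function.

The diffeomorphism constraint along the Killing field is the Abelian Gauss law
$\partial_a\pi^a=0$. It is solved exactly by $\pi^a=\epsilon^{ab}\partial_b\omega$,
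where $\omega$ is the twist potential, with momentum
$\pi_\omega=\epsilon^{ab}\partial_b{\cal B}_a$. The potential is constant on each
segment of the axis, and the angular momentum is \cite{dain}
\begin{equation}\label{angular}
{\cal J}=(\omega_{\rm south}-\omega_{\rm north})/8G .
\end{equation}
Let $\Phi^A=(\lambda,\omega)$ and
\begin{equation}
\sigma_{ab}=\lambda^{-2}(\partial_a\lambda\,\partial_b\lambda
+\partial_a\omega\,\partial_b\omega),\qquad \sigma=\det\sigma_{ab}.
\end{equation}
The remaining constraints are \cite{moncrief}
\begin{align}
H&=H^g+\frac{\lambda^2(\pi_\lambda^2+\pi_\omega^2)}{2\sqrt q}
+\frac12\sqrt q\,q^{ab}\sigma_{ab},&
H^g&=\frac{p^{ab}p_{ab}-p^2}{\sqrt q}-\sqrt q\,R,\\
D_a&=D^g_a+\pi_A\partial_a\Phi^A,& D^g_a&=-2\nabla_bp^b{}_a,
\end{align}
with $p=q_{ab}p^{ab}$. A smeared constraint always includes the factor $1/8G$,
as in $H(N)=\frac1{8G}\int NH$. Then $D(\vec\xi)$ generates Lie derivatives, and
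\begin{equation}\label{dirac}
\{H(N),H(M)\}=D\big(q^{ab}(N\partial_bM-M\partial_bN)\big),\qquad
\{\sqrt q,H(N)\}=-Np .
\end{equation}

\section{Abelianization of the Hamiltonian constraint}

\subsection{The new constraint and its algebra}

Suppose that $\sigma\ne0$, and let $\sigma^{ab}$ be the inverse of $\sigma_{ab}$.
We define
\begin{equation}\label{newH}
\cH=\sqrt\sigma\left[\frac{H^g}{\sqrt q}+\frac12q^{ab}\sigma_{ab}
+\frac{\sigma^{ab}D^g_aD^g_b}{2q}\right].
\end{equation}
Since $\lambda^2(\pi_\lambda^2+\pi_\omega^2)=\sigma^{ab}(D_a-D_a^g)(D_b-D^g_b)$,
we have
\begin{equation}\label{recomb}
\cH=\sqrt\sigma\,(S+w^aD_a),\qquad S=\frac H{\sqrt q},\qquad
w^a=\frac{\sigma^{ab}(2D_b^g-D_b)}{2q}.
\end{equation}
The passage from $(H,D_a)$ to $(\cH,D_a)$ is thus an invertible recombination of
the constraints. We will show that
\begin{align}
\{\cH(N),\cH(M)\}&=0,\label{alg1}\\
\{\cH(N),D(\vec\xi)\}&=-\cH(\xi^a\partial_aN),\qquad
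\{D(\vec\xi),D(\vec\eta)\}=D([\vec\xi,\vec\eta]),\label{alg2}
\end{align}
without using the constraints. Equations (\ref{alg2}) hold because $\cH$ is a
scalar density of weight one.

For (\ref{alg1}), note that (\ref{newH}) does not contain $\pi_A$. This has two
consequences. First, $\tilde N=N\sqrt\sigma$ and $\tilde M=M\sqrt\sigma$ may be
treated as external densities in the bracket. Second, the bracket does not
depend on $\pi_A$. Given any $(q,p,\Phi)$, we may therefore compute it at the
value of $\pi_A$ for which $D_a=0$ on the supports of the lapses. That value
exists because $\partial_a\Phi^A$ is invertible.

At such a point the variations of $w^a$ in (\ref{recomb}) are multiplied by
zero, so $w^a$ may also be treated as external. The bracket becomes
\begin{equation}
\{S(\tilde N),S(\tilde M)\}+\{S(\tilde N),D(\tilde M\vec w)\}
+\{D(\tilde N\vec w),S(\tilde M)\}+\{D(\tilde N\vec w),D(\tilde M\vec w)\}.
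\end{equation}
The last term is a diffeomorphism constraint and vanishes. Since $S$ is a scalar
of weight zero, the two middle terms are
$\pm\frac1{8G}\int\tilde N\tilde M\,w^a\partial_aS$, and they cancel. For the
first term put $N'=\tilde N/\sqrt q$ and $M'=\tilde M/\sqrt q$, regarded as
fixed functions. Then
\begin{equation}
\{S(\tilde N),S(\tilde M)\}=\{H(N'),H(M')\}
-\frac1{8G}\int S\,\Big(N'\{\sqrt q,H(M')\}-M'\{\sqrt q,H(N')\}\Big).
\end{equation}
By (\ref{dirac}) the integrand is zero and the remaining bracket is proportional
to $D_a=0$. This proves (\ref{alg1}).

The argument is unchanged if one adds a cosmological constant, or a minimally
coupled axisymmetric real scalar field with any potential. Their contributions
are simply included in $H^g$ and $D^g_a$. If $\sigma$ vanishes on a nowhere dense
set, the new constraints on its complement still imply the old ones everywhere,
by continuity.

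\subsection{The Kerr geometry}

We now check that $\sigma\ne0$ for Kerr with mass parameter $M$ and rotation
parameter $a$. Let $y=\cos\theta$, $s=1-y^2$ and $\zeta=r+iay$. The potentials of
the axial Killing field \cite{dain} can be written as
\begin{equation}
\lambda+i\omega=s(r^2+a^2)+2iMa(y^3-3y)+\frac{2Ma^2s^2}{\zeta}.
\end{equation}
Their derivatives are
\begin{align}
\partial_r(\lambda+i\omega)&=2s\left(r-\frac{Ma^2s}{\zeta^2}\right),\\
\partial_y(\lambda+i\omega)&=-2\left(y(r^2+a^2)
+iMas\,\frac{3r^2+a^2+2iary}{\zeta^2}\right).
\end{align}
The Jacobian is the imaginary part of the second expression times the conjugate
of the first, which gives
\begin{equation}
\frac{\partial(\lambda,\omega)}{\partial(r,y)}=-\frac{4Mas^2}{|\zeta|^4}
\Big[s\,(3r^2+a^2)(r^3-Ma^2)+3y^2r\,(r^4-a^4)\Big].
\end{equation}
For $0<|a|\le M$ we have $|a|\le(Ma^2)^{1/3}\le M\le r_+$. The square bracket is
therefore positive for $r>(Ma^2)^{1/3}$. This region contains the exterior and,
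if $|a|<M$, also the horizon and part of the interior.

The functions $(r,y)$ are local coordinates on the orbit space of any
axisymmetric slice transverse to the stationary Killing field. Hence
$\sigma\neq0$ on such slices in this region, off the axis. On compact sets the
same holds for all data with $\Phi$ close to that of Kerr in $C^1$, stationary
or not.

\section{Real connection variables on the orbit space}

We need $\cH$ in terms of an SU(2) connection on $\Sigma$. Variables of this kind
appear in \cite{qsd4,btt}, and we derive the identities that we use. Boldface
denotes internal three-vectors. Let $\e_a\cdot\e_b=q_{ab}$ and set
\begin{equation}
\E^a=\epsilon^{ab}\e_b,\qquad \n=\e_1\times\e_2/\sqrt q .
\end{equation}
The products $\E^a\cdot\E^b=qq^{ab}$ agree with those of the $x,y$ components of
the reduced triad of \cite{gmop}. Let $\Om_a$ be the connection with
$\nabla_a\e_b+\Om_a\times\e_b=0$, so that also $\partial_a\n+\Om_a\times\n=0$.
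We write
\begin{equation}
{\bf A}_a=\Om_a+\k_a,\qquad
\k_a=\kappa_a{}^b\,\n\times\e_b+(\n\cdot\k_a)\,\n .
\end{equation}
Varying the equation for $\n$ shows that the tangential part of $\delta\Om_a$ is
$-\n\times(\partial_a\delta\n+\Om_a\times\delta\n)$. Hence
$\E^a\cdot\delta\Om_a=-\partial_a[\delta\n\cdot(\E^a\times\n)]$ is a divergence,
and $({\bf A},\E)$ and $(\k,\E)$ define the same symplectic form.

The Gauss law reads $\k_a\times\E^a=0$. It says that $\n\cdot\k_a=0$ and that
$\kappa_{ab}$ is symmetric. When it holds,
\begin{equation}
\k_a\cdot\delta\E^a=-\tfrac12\sqrt q\,(\kappa^{ab}-q^{ab}\kappa_c{}^c)\,\delta q_{ab}.
\end{equation}
We identify $\kappa_{ab}=\beta K_{ab}$, where $p^{ab}=\sqrt q(K^{ab}-q^{ab}K)$
and $\beta$ is the Immirzi parameter. The bracket
$\{A^i_a,E^b_j\}=4G\beta\,\delta^i_j\delta^b_a\delta^{(2)}$ then reduces to that
of $(q,p)$. The Gauss law is imposed from now on, as it is in \cite{gmp}.

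The curvature has one component,
\begin{equation}
\F=\F_{12}=-\tfrac12\sqrt q\,R\,\n
+\epsilon^{ab}(\partial_a\k_b+\Om_a\times\k_b)+\k_1\times\k_2 .
\end{equation}
Its normal part is the Euclidean constraint,
\begin{equation}\label{h}
h=\n\cdot\F=-\tfrac12\sqrt q\,R+\epsilon^{ab}\partial_a(\n\cdot\k_b)
+\n\cdot(\k_1\times\k_2),
\end{equation}
and $\n\cdot(\k_1\times\k_2)=\sqrt q\det\kappa_a{}^b$. On the Gauss surface
$\F\cdot\e_a=\sqrt q(\nabla_b\kappa^b{}_a-\nabla_a\kappa^b{}_b)$. Since
$H^g=-\sqrt q(R+2\det K_a{}^b)$, we find
\begin{equation}
D^g_a=-\frac2\beta\,\F\cdot\e_a,\qquad
H^g=2h-2(1+\beta^{-2})\,\n\cdot(\k_1\times\k_2).
\end{equation}

The Lorentzian term is a double Poisson bracket. Let $\bar h=\int h$,
$\bar V=\int\sqrt q$ and $\bar K=\int\E^a\cdot\k_a=\int\sqrt q\,\kappa_a{}^a$.
From (\ref{h}), $\{\e_a,\bar h\}=-4G\beta\,\kappa_a{}^b\e_b$, and so
$\{\bar h,\bar V\}=4G\beta\bar K$. The function $\bar K$ generates opposite
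constant rescalings of $\k$ and $\E$, which leave $\n$ and $\sqrt qR$ fixed. Thus
$\{h,\bar K\}=8G\beta\,\n\cdot(\k_1\times\k_2)$ on the Gauss surface, and
\begin{equation}\label{Hg}
H^g=2h-\frac{1+\beta^{-2}}{(4G\beta)^2}\,\{h,\{\bar h,\bar V\}\}.
\end{equation}
This identity is local, so the integrals $\bar h$ and $\bar V$ may be restricted
to the region $\sigma\ne0$.

Finally, let $\X^A=\lambda^{-1}\E^a\partial_a\Phi^A$. Using
$\sigma^{ab}=\epsilon^{ac}\epsilon^{bd}\sigma_{cd}/\sigma$, equation
(\ref{newH}) becomes
\begin{equation}\label{connH}
\cH=\sqrt\sigma\left[\frac{H^g}{\sqrt q}+\frac1{2q}\sum_A\X^A\cdot\X^A
+\frac2{\beta^2\sigma q}\sum_A(\F\cdot\X^A)^2\right].
\end{equation}

\section{Kinematical quantum theory}

For $({\bf A},\E)$ we use spin networks on $\Sigma$, gauge invariant in its
interior. For the scalars we use the representation in which $\Phi$ is diagonal
and piecewise constant. It is the loop representation of two Abelian connections
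with electric fields $\epsilon^{ab}\partial_b\ln\lambda$ and
$\epsilon^{ab}\partial_b\omega$. The second connection is ${\cal B}_a$, and since
$\phi$ is an angle we take its group to be U(1). The holonomies
$\exp(im\oint{\cal B})$, with $m$ an integer, shift $\omega$ by multiples of
$8G\hbar$ inside the loop. The regions of constancy therefore carry labels
\begin{equation}\label{labels}
\lambda>0,\qquad \omega\in8G\hbar\,\mathbb Z,
\end{equation}
with $\omega$ constant along each segment of the axis.

The curves across which $\Phi$ jumps form a finite piecewise analytic graph. We
call this graph, together with the labels, the \emph{skeleton} $\Gamma$. Its
interior vertices of valence at least three are the \emph{nodes}. A basis state
consists of a skeleton and a spin network, and we denote the union of their
graphs by $\gamma$. The edges of $\gamma$ that lie in $\Gamma$ are called
\emph{marked} and may carry any spin, including zero. The other edges carry
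nonzero spin. The states with given $\gamma$ span a space $\mathscr H_\gamma$,
and these spaces are mutually orthogonal.

Throughout we work with \emph{regular} graphs, defined by three conditions:
\begin{itemize}
\item[(a)] no unmarked edge ends at a node;
\item[(b)] no edge of $\Gamma$ joins a node to itself, and no two edges of
$\Gamma$ join the same pair of nodes;
\item[(c)] every component of $\Gamma$, and of $\gamma$, reaches the boundary.
\end{itemize}
The graph dual to any triangulation of $\Sigma$ is regular when neighboring
labels differ. Nodes may have any valence. All the constraint operators below
preserve these conditions.

\section{Implementation of the diffeomorphism constraint}

The constraint along the Killing field has already been solved by the
introduction of $\omega$. For the other two we proceed in two stages, following
\cite{ls}. Call two labeled graphs equivalent if they are related by a
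homeomorphism that is the identity on the boundary and fixes each node. As in
\cite{extended}, the use of homeomorphisms removes the moduli at the vertices.

If a homeomorphism that is the identity on the boundary maps $\gamma$ to itself,
it maps each oriented edge to itself. Indeed, it does so for the edges that end
on the boundary, it preserves the cyclic order at each vertex, and (c) holds.
The same is true of $\Gamma$. Equivalent graphs therefore have canonically
isomorphic spaces $\mathscr H_\gamma$, and we can define
\begin{equation}
\mathscr H_{\rm vtx}=\bigoplus_{[\gamma]}\mathscr H_{\gamma}.
\end{equation}
A spin network in this space is viewed as a distribution by summing the
corresponding bras over its class. We write $\mathscr D$ for the finite span of
the spin networks, and $\mathscr D_\Gamma$ for the part of $\mathscr D$ whose
skeleton is equivalent to $\Gamma$.

A semianalytic diffeomorphism $f$ that is the identity on the boundary acts on
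$\mathscr H_{\rm vtx}$ by a unitary operator $\hat U(f)$, which moves the nodes.
A node can be placed at any interior point, so this representation is faithful.
The space $\mathscr H_{\rm vtx}$ is thus an off-shell space. Full invariance is
imposed in section 9.

\section{The Hamiltonian constraint operator}

\subsection{Regularization}

Consider a polygonal cell of coordinate size $\varepsilon$ and area
$|\square|\sim\varepsilon^2$. Its sides are vectors $s_1,\dots,s_n$, in
counterclockwise order, with indices taken modulo $n$. Join an interior point
$v$ to each side. This cuts the cell into $n$ wedges, bounded by counterclockwise
loops $\alpha_k$ based at $v$, with the $k$th wedge lying between the segments
to the sides $k$ and $k+1$.

Let $\Phi_k$ be the value of $\Phi$ at the corner in the $k$th wedge, let
$\Delta\Phi_k=\Phi_k-\Phi_{k-1}$, and let $\lambda_v$ be the mean of the
$\lambda_k$. Let ${\bf P}_k$ be the flux through the $k$th side, parallel
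transported to $v$. For smooth fields,
\begin{equation}
{\bf P}_k=\e_as_k^a+O(\varepsilon^2),\qquad
\Delta\Phi_k=s_k^a\partial_a\Phi+O(\varepsilon^2).
\end{equation}

Define $c_{kk}=0$, and $c_{k,k+m}=\frac12-\frac mn$ for $0<m<n$. This matrix is
antisymmetric, and
\begin{equation}
\sum_{k,l}c_{kl}\,s_k^as_l^b
=\epsilon^{ab}\sum_{k<l}\Big(\frac12-\frac{l-k}n\Big)s_k\wedge s_l
=\epsilon^{ab}|\square| .
\end{equation}
Here the term with $\frac12$ is the area of the polygon, and the other term
vanishes because $\sum_ks_k=0$. We also introduce
\begin{equation}
x^A_l=\frac1{\lambda_v}\sum_kc_{kl}\Delta\Phi_k^A,\qquad
f^i_j(g)=-\frac{3\,{\rm tr}_j(\tau_ig)}{j(j+1)(2j+1)},
\end{equation}
where ${\rm tr}_j$ is the trace in the representation of spin $j$ and
$[\tau_i,\tau_j]=\epsilon_{ijk}\tau_k$. With $g_{\alpha}$ the holonomy of
$\alpha$, it follows that, up to $O(\varepsilon^3)$,
\begin{align}
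\frac12\sum_{k,l}c_{kl}{\bf P}_k\times{\bf P}_l&=|\square|\sqrt q\,\n,&
\sum_lx_l^A{\bf P}_l&=|\square|\,\X^A,\label{reg1}\\
\cA_v:=\frac1{\lambda_v}\Big|\sum_lx_l^\lambda\Delta\omega_l\Big|
&=|\square|\sqrt\sigma,&
\sum_k{\bf f}_j(g_{\alpha_k})&=|\square|\,\F .\label{reg2}
\end{align}
Expression (\ref{connH}) is homogeneous of degree one in the densities
$\sqrt q,\ \sqrt\sigma,\ H^g,\ \X^A$ and $\F$. Replacing each of them by its cell
version therefore gives a Riemann sum for $\cH(N)$, with no leftover power of
$\varepsilon$.

On a state we choose the cells so that each node is the point $v$ of a cell, with
one marked edge crossing each side. We take all other cells in the support of
$N$ to meet at most one edge of the skeleton. In those cells the $\Delta\Phi_k$
are parallel, and $\cA_v=0$ by the antisymmetry of $c_{kl}$. With the usual
convention that the inverse of a zero eigenvalue is zero, only nodes with
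$\cA_v\ne0$ contribute. We call these nodes \emph{active}.

\subsection{Elementary operators}

Let $e_1,\dots,e_n$ be the edges of the skeleton at a node $v$, oriented
outwards. In intermediate steps we drop gauge invariance at the nodes. For a
small cell the flux ${\bf P}_k$ becomes $\pm\ell^2\J_k$, where
$\ell^2=4G\beta\hbar$ and $J^i_k$ is $-i$ times the derivative along
$g\mapsto e^{t\tau_i}g$ of the holonomy of an initial segment of $e_k$. The
overall sign drops out below.

The loop $\alpha_k$ leaves $v$ along $e_k$, follows a new arc across the wedge,
and returns along $e_{k+1}$. The arc is closer to $v$ than all other vertices.
Any two choices of it give equivalent graphs, so the regulator disappears on
$\mathscr H_{\rm vtx}$. For a combination $u$ of matrix elements of spin
$\frac12$ or $1$, let $L_k[u]$ be the operator that adds the arc and multiplies
the state by $u(g_{\alpha_k})$. Neither $\J_k$ nor $L_k[u]$ is affected by
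subdividing edges, so they are cylindrically consistent.

We call an unmarked edge a \emph{removable arc} of the $k$th wedge if its ends
are trivalent vertices, are the first vertices after $v$ on $e_k$ and $e_{k+1}$,
and the triangle that it cuts off in that wedge is empty. A wedge has at most
one. Since marked edges survive even with spin zero, deleting this arc
recovers $[\gamma]$ uniquely from the enlarged graph. Integration over the
holonomy of the arc then gives
\begin{equation}\label{iso}
L_k[u]^\dagger L_k[u']=\int_{{\rm SU}(2)}\bar u\,u' .
\end{equation}
In particular $L_k[u]$ is bounded. Its adjoint vanishes unless the wedge has a
removable arc. If it has one, the adjoint multiplies by $\bar u(g_{\alpha_k})$
and integrates over the holonomy of that arc. Both operators map finite
combinations of spin networks to finite combinations.

\subsection{The Euclidean and Lorentzian parts}

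The quantum versions of (\ref{reg1}) and (\ref{reg2}), with powers of $\ell$
removed, are
\begin{equation}
\hat\V=\frac12\sum_{k,l}c_{kl}\J_k\times\J_l,\qquad
\hat\X^A=\sum_lx^A_l\J_l,\qquad
\hat\F_j=\sum_kL_k[{\bf f}_j].
\end{equation}
We represent $|\square|\sqrt q$ by $\ell^4W$, where
\begin{equation}\label{W}
W^2=\hat\V\cdot\hat\V+\sum_k\J_k\cdot\J_k+1 .
\end{equation}
At fixed fluxes the last two terms vanish as $\hbar\to0$, and they are of the
size of ordering ambiguities. They make $W\ge1$. The operator $W$ preserves each
finite dimensional space of states with given graph and spins. We also define
\begin{equation}
Y=\tfrac12\big(\hat\V\cdot\hat\F_{1/2}+\hat\F_{1/2}\cdot\hat\V\big),\qquad
Q^A=\tfrac12\big(\hat\X^A\cdot\hat\F_1+\hat\F_1\cdot\hat\X^A\big).
\end{equation}
The spin used for the curvature is a free choice \cite{gr}. That it differs
between $Y$ and $Q^A$ will matter only in section 9.

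The Euclidean constraint at $v$ is $\hat h=W^{-1/2}YW^{-1/2}$. For the
Lorentzian part we replace the brackets in (\ref{Hg}) by commutators, as in
\cite{qsd,gmp}. Restricting $\bar h$ and $\bar V$ to $\sigma\neq0$ means summing
over active nodes. Operators at different nodes commute, as shown in section 8,
so $H^g$ is represented at $v$ by $2\hat h+(1+\beta^{-2})[\hat h,[\hat h,W]]$.
Ordering the inverse powers of $W$ symmetrically in (\ref{connH}), we obtain
\begin{align}
\hat C_v=\frac{\cA_v}{8G\ell^4}\Big\{&\,2W^{-1}YW^{-1}
+(1+\beta^{-2})\Big[(W^{-1}Y)^2-2W^{-1}Y^2W^{-1}+(YW^{-1})^2\Big]\nonumber\\
&+W^{-1}\sum_A\Big[\frac12\hat\X^A\cdot\hat\X^A
+\frac2{\beta^2\cA_v^2}Q^AQ^A\Big]W^{-1}\Big\}.\label{C}
\end{align}
All internal indices are contracted, so $\hat C_v$ preserves gauge invariance.
The dual action on distributions is $\hat C_v^\dagger$. Following \cite{ls} we
take the symmetric combination
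\begin{equation}
\hat\cH_v=\tfrac12(\hat C_v+\hat C_v^\dagger),\qquad
\hat\cH(N)=\sum_{v\ {\rm active}}N(v)\,\hat\cH_v .
\end{equation}
These operators leave the skeleton unchanged and preserve each
$\mathscr D_\Gamma$.

\section{Properties of the constraint operators}

\subsection{Self-adjointness}

We show that $\hat\cH_v$ is bounded on $\mathscr D_\Gamma$, uniformly in the
spins and in the number of arcs. By (\ref{W}),
\begin{equation}
\|W\psi\|^2=\sum_i\|\hat V^i\psi\|^2+\sum_{k,i}\|J_k^i\psi\|^2+\|\psi\|^2 .
\end{equation}
Hence $W^{-1}$, $\hat V^iW^{-1}$ and $J_k^iW^{-1}$ have norm at most one, and so
do their adjoints.

A derivative of a matrix element is a combination of matrix elements of the same
spin. Therefore $[J^i_l,L_k[u]]$ is again of the form $L_k[u']$. Using this, we
can write $Y$ as a finite sum of terms of the types $L\hat V$, $LJ$ and $L$. We
can also write it as a finite sum of terms of the types $\hat VL$, $JL$ and $L$.
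The first form shows that $YW^{-1}$ is bounded, and the second that $W^{-1}Y$ is.
The same argument applies to $Q^A$ and $\hat\X^A$. Every term of (\ref{C}) is a
product of these bounded operators, which proves the claim.

A skeleton has finitely many nodes. So $\hat\cH(N)$, for real $N$, is bounded and
symmetric on each $\mathscr D_\Gamma$, and $(\hat\cH(N)\pm i)\mathscr D_\Gamma$
is dense in the closure of $\mathscr D_\Gamma$. These closures are orthogonal and
span $\mathscr H_{\rm vtx}$. It follows that $\hat\cH(N)$ is essentially
self-adjoint on $\mathscr D$. We use the same symbol for its closure.

\subsection{Diffeomorphism covariance}

The definition of $\hat\cH_v$ involves only the cyclic order of the edges at $v$,
the labels around $v$, and the equivalence class of the graph. A diffeomorphism
carries these data to the corresponding data at $f(v)$. Therefore
\begin{equation}\label{cov}
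\hat U(f)\,\hat\cH(N)\,\hat U(f)^{-1}=\hat\cH(N\circ f^{-1}),
\end{equation}
which is the finite form of the first relation in (\ref{alg2}).

\subsection{Anomaly freeness}

Let $v\ne w$ be nodes. We claim that the operators $J,L,L^\dagger$ at $v$ commute
with those at $w$. The derivatives at $v$ act on a short initial segment that is
disjoint from the loops and segments used at $w$. The operators $L$ at the two
nodes multiply by functions of disjoint loops. Taking adjoints, the only case
left is that of $L^\dagger$ at $v$ and $L$ at $w$.

An arc added at $w$ joins two different edges at $w$. By (b) these cannot both be
edges at $v$, so this arc is never removable at $v$. It can be drawn in an
arbitrarily small disc around $w$, so it does not affect whether any other arc is
removable at $v$. The operator $L^\dagger$ thus integrates over the same holonomy
in either order of application. The factor introduced by $L$ at $w$ does not
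depend on that holonomy, and the claim follows.

Consequently $[\hat\cH_v,\hat\cH_w]=0$. Since the set of active nodes is
unchanged by these operators,
\begin{equation}\label{offshell}
[\hat\cH(N),\hat\cH(M)]\,\psi=0\qquad\hbox{for every }\psi\in\mathscr D .
\end{equation}
This is exactly the classical relation (\ref{alg1}). The operators are bounded on
each skeleton, so their spectral projections also commute. Together with
(\ref{cov}), this shows that
\begin{equation}
(N,f)\longmapsto e^{i\hat\cH(N)/\hbar}\,\hat U(f)
\end{equation}
is a unitary representation on $\mathscr H_{\rm vtx}$ of the semidirect product
of the additive group of lapses with the diffeomorphism group.

\section{Solutions of the constraints}

We look for linear functionals $\Psi$ on $\mathscr D$ such that
\begin{equation}\label{sol}
\Psi[\hat U(f)\psi]=\Psi[\psi],\qquad \Psi[\hat\cH(N)\psi]=0
\end{equation}
for all $f$, $N$ and $\psi$. Choose one skeleton $\Gamma$ from each class under
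homeomorphisms that fix the boundary. A diffeomorphism can move the nodes to any
distinct interior points, and by section 6 skeletons have no symmetries. An
invariant functional is therefore the same as an arbitrary functional on each of
the chosen $\mathscr D_\Gamma$. The second condition in (\ref{sol}) says that it
vanishes on $\hat\cH_v\mathscr D_\Gamma$ for each active node.

We fix $\Gamma$ and construct a subspace $Z_\Gamma$ such that
\begin{equation}\label{split}
\mathscr D_\Gamma=Z_\Gamma\oplus\sum_v\hat\cH_v\mathscr D_\Gamma .
\end{equation}
The values of $\Psi$ on $Z_\Gamma$ will then be the free data.

\subsection{The leading term at a node}

At an active node the vectors $x_k=(x_k^\lambda,x_k^\omega)$ are not all equal,
since otherwise $\cA_v$ would vanish. Choose a wedge $k$ with
$\delta^A:=x^A_k-x^A_{k+1}$ not zero.

Given $\gamma$, delete removable arcs at $v$ one after another until none is
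left. A removable arc stays removable when a different one is deleted, so the set
of deleted arcs does not depend on the order. Let $d_v(\gamma)\ge0$ be the number
of them in the chosen wedge. Adding an arc to this wedge raises $d_v$ by one.
Adding an arc to another wedge at $v$ leaves it unchanged. So does adding one at
another node, by the argument of section 8.

Let $T_v$ be the part of $\frac12\hat C_v$ in which two arcs are added, both in
the chosen wedge. It raises $d_v$ by two, and all other terms of $\hat\cH_v$ raise
$d_v$ by at most one.

We claim that $T_v$ is injective. Let $\chi={\rm tr}_1$. Since
$\sum_i\tau_i\tau_i=-2$ in spin one,
\begin{equation}
\sum_iJ^i_kf_1^i(g_{\alpha_k})=-i\chi(g_{\alpha_k}),\qquad
\sum_iJ^i_{k+1}f_1^i(g_{\alpha_k})=i\chi(g_{\alpha_k}).
\end{equation}
The part of $Q^A$ that adds an arc to the chosen wedge is therefore
\begin{equation}
Q^A_k=L_k[{\bf f}_1]\cdot\hat\X^A-\frac i2\,\delta^AL_k[\chi].
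\end{equation}
The character $\chi$ has unit norm and is orthogonal to $f^i_1$, so (\ref{iso})
gives $L_k[\chi]^\dagger Q^A_k=-\frac i2\delta^A$. The terms of $T_v$ that contain
$Y$ end with an arc of spin $\frac12$. Since $W$ does not change spins, they are
annihilated by $L_k[\chi]^\dagger W$. It follows that
\begin{equation}\label{inj}
\big(L_k[\chi]^\dagger\big)^2\,W\,T_v
=-\frac{\sum_A(\delta^A)^2}{32\,G\ell^4\beta^2\cA_v}\;W^{-1}.
\end{equation}
The right hand side is injective, which proves the claim. In particular
$\hat\cH_v\ne0$. Using a skeleton with a single node, we see that $\hat\cH(N)$
vanishes only for $N=0$, so (\ref{offshell}) is not empty.

\subsection{The general solution}

The operator $T_v^\dagger T_v$ adds two arcs and removes them again. It preserves
the graph. It also preserves the spin of every edge, because that spin can be
measured beyond the new arcs. Thus it acts within finite dimensional spaces, on
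which it is invertible by (\ref{inj}). We may define on $\mathscr D_\Gamma$
\begin{equation}
R_v=(T_v^\dagger T_v)^{-1}T_v^\dagger,\qquad \Pi_v=1-T_vR_v .
\end{equation}
Then $R_vT_v=1$, $\Pi_vT_v=0$ and $R_v\Pi_v=0$, and $\Pi_v$ is the projector on
$\ker T_v^\dagger$. Operators belonging to different nodes commute. We put
\begin{equation}
\Pi=\prod_v\Pi_v,\qquad
Z_\Gamma=\Pi\,\mathscr D_\Gamma=\bigcap_v\ker T_v^\dagger .
\end{equation}

The next step is an algebraic form of the Wold decomposition. Since $R_v$ lowers
$d_v$ by two, the telescoping sum $\sum_{r\ge0}T_v^r\Pi_vR_v^r=1$ has finitely
many terms on each state. Take the product over the active nodes and use a
multi-index $r=(r_v)$. Every $\psi\in\mathscr D_\Gamma$ is then a finite sum
\begin{equation}
\psi=\sum_rT^rz_r,\qquad z_r=\Pi R^r\psi\in Z_\Gamma .
\end{equation}
This expansion is unique, because $\Pi R^{r'}T^rz=\delta_{rr'}z$ for
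$z\in Z_\Gamma$.

Define a linear map by $\Theta(T^rz)=\hat\cH^rz$, where
$\hat\cH^r=\prod_v\hat\cH_v^{r_v}$. The space $Z_\Gamma$ is graded by the total
degree $\sum_vd_v$. For homogeneous $z$, the vector $\hat\cH^rz$ equals $T^rz$
plus terms of lower total degree. Hence $1-\Theta$ strictly lowers the degree, and
$\Theta$ has the inverse $\sum_{m\ge0}(1-\Theta)^m$, again a finite sum on each
state. We conclude that
\begin{equation}
\mathscr D_\Gamma=\bigoplus_r\hat\cH^rZ_\Gamma .
\end{equation}
The $\hat\cH_v$ commute, so the summands with $r\ne0$ add up to
$\sum_v\hat\cH_v\mathscr D_\Gamma$. This proves (\ref{split}).

The general solution of (\ref{sol}) is therefore
\begin{equation}
\Psi[\psi]=\Psi_0\Big[\Pi\sum_{m\ge0}(1-\Theta)^m\psi\Big],\qquad
\psi\in\mathscr D_\Gamma,
\end{equation}
where $\Psi_0$ is an arbitrary linear functional on each $Z_\Gamma$. Different
$\Psi_0$ give different solutions. The space $Z_\Gamma$ contains every state with
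all $d_v\le1$. In particular, the amplitudes of all spin networks without
removable arcs can be prescribed freely, whatever their spins and intertwiners.

Any function of the homeomorphism class of the labeled skeleton commutes with
the constraints and is a Dirac observable. The labels play the role of the
sequence of integers found in spherical symmetry in \cite{gp}. One such
observable is the angular momentum (\ref{angular}). By (\ref{labels}) its
eigenvalues are
\begin{equation}
{\cal J}=m\hbar,\qquad m\in\mathbb Z .
\end{equation}
Each of them is realized by a skeleton with one trivalent node and three labels
that are not collinear. Such a node is active, so there are solutions with
nontrivial dynamics for every value of ${\cal J}$.

\section{Conclusion}

The norm and twist of the Killing field turn the constraints of axisymmetric
vacuum gravity into a Lie algebra, on a region of phase space that includes the
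rotating Kerr exteriors. We have represented this algebra off shell, with
self-adjoint Hamiltonian constraints in Lorentzian signature, and have solved the
quantum constraints. As in \cite{gmp}, the operators commute because they act
locally at the vertices. The difference is that a vanishing commutator is now
what the classical theory requires, on all states.

The results have several limits. The Abelianization needs $\sigma\ne0$ on a dense
set, so it does not apply to data without twist, such as Schwarzschild. The
quantum theory is defined on regular graphs. We have not treated regularity at
the axis or the Hamiltonian at infinity, and we have not derived a physical inner
product. Finally, our link to the classical theory is the one used in
\cite{qsd,gmp}: the building blocks converge to their classical expressions, and
brackets are replaced by commutators. We have not proved a semiclassical limit,
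and the concerns about the locality of such operators raised in \cite{smolin}
apply here as well. Whether some of the solutions approximate a Kerr black hole
remains open.

\end{document}
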